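\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Val}{\operatorname{Value}}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathscr T}

\title{Loop models and matrix integrals:\\ a proof by the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guionnet, Jones, Shlyakhtenko and Zinn-Justin showed that generating functions of loop models on random planar maps are limits of matrix integrals, for every fugacity in $\{2\cos(\pi/p):p\ge3\}\cup[2,\infty)$. We give a short proof whose main analytic tool is the divergence theorem on a ball of matrices. It needs no convexity of the potential, no concentration of measure and no tail bound for the operator norm, and it treats finite and infinite graphs together.
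\end{abstract}

\section{Introduction}

A loop model on a random planar map counts the ways in which small disks, each containing some non-crossing strings, can be wired together on the sphere. Every closed curve so produced receives a weight $\delta$, the fugacity. The best known example is the $O(n)$ model, where $\delta=n$ and each disk contains two strings. If $n$ is an integer, the weight can be obtained by letting each curve carry an index from $1$ to $n$, and the model becomes the planar limit of an integral over $n$ matrices \cite{BIPZ,GM06}.

Guionnet, Jones, Shlyakhtenko and Zinn-Justin \cite{GJSZ} reached non-integer fugacities by replacing the $n$ indices with the edges of a bipartite graph. The purpose of this note is to give a simpler proof of their representation theorem \cite[Theorem 1]{GJSZ}, including its version for general planar algebras. We begin by describing the two sides of the identity.

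\subsection{Loop models associated to planar algebras}

Let $\PP$ be a subfactor planar algebra with fugacity $\delta$. The main example is the Temperley--Lieb algebra, which is spanned by shaded non-crossing diagrams in a disk with a marked boundary interval. Fix $S,S_1,\dots,S_k\in\PP$, where each $S_i$ has between $2$ and $2d$ boundary points.

Place $S$ and $r_i$ numbered copies of each $S_i$ on the oriented sphere. A \emph{configuration} joins all their boundary points in pairs by disjoint strings, respecting the shadings, so that the picture is connected. Configurations are taken up to isotopy, and their set is denoted $P(r_1,\dots,r_k)$. The planar algebra assigns a number $\Val(P)$ to each configuration $P$; for Temperley--Lieb diagrams it is $\delta^{\#\text{closed curves}}$. The observable of the model is
\begin{equation}\label{obs}
\TT_t(S)=\sum_{r_1,\dots,r_k\ge0}\ \prod_{i=1}^k\frac{t_i^{r_i}}{r_i!}\sum_{P\in P(r_1,\dots,r_k)}\Val(P).
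\end{equation}

\subsection{Random matrix models}

Let $\Gamma$ be a connected, locally finite bipartite graph with vertex set $V=V_+\sqcup V_-$ and nonempty set $E$ of oriented edges. An edge $e$ goes from $s(e)$ to $t(e)$, and $e^o$ is its reversal. Let $\mu:V\to(0,\infty)$ be an eigenvector of the adjacency matrix with eigenvalue $\delta$. Equivalently,
\begin{equation}\label{PF}
\sum_{e:\,s(e)=v}\sigma(e)^2=\delta\quad\text{for all }v\in V,\qquad\text{where }\ \sigma(e)=\sqrt{\mu(t(e))/\mu(s(e))}.
\end{equation}
For $\delta=2\cos(\pi/p)$ one can take the path with $p-1$ vertices and $\mu(j)=\sin(j\pi/p)$. For $\delta\ge2$ one can take the half-line $\mathbb A_\infty$, with $\mu(1)=1$, $\mu(2)=\delta$ and $\mu(j+1)=\delta\mu(j)-\mu(j-1)$.

A \emph{loop} is a closed path $w=e_1\cdots e_{2n}$ in $\Gamma$, possibly trivial. We write $|w|=2n$ for its length and $s(w)$ for its starting vertex. As in \cite{GJSZ}, $\PP$ is realized inside Jones's planar algebra $\PP^\Gamma$ of the graph \cite{Jones}. An element $S$ with $2n$ boundary points is thus a bounded function $w\mapsto S(w)$ on loops of length $2n$. It is supported on loops starting in $V_+$ if its marked interval is unshaded, and in $V_-$ otherwise; we call this the parity of $S$. For a Temperley--Lieb diagram $B$ and a loop of the right parity,
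\begin{equation}\label{TL}
B(e_1\cdots e_{2n})=\prod_{\text{strings }\{i<j\}\text{ of }B}\mathbf 1_{e_j=e_i^o}\,\sigma(e_i).
\end{equation}

Choose positive integers $M_v$ with $M_v/M\to\mu(v)$ as $M\to\infty$. To each edge attach a complex $M_{s(e)}\times M_{t(e)}$ matrix $A_e$, with $A_{e^o}=A_e^*$, and put $A_{e_1\cdots e_n}=A_{e_1}\cdots A_{e_n}$. A trivial loop gives an identity matrix. Let $W=\sum_it_iS_i$. For a finite set $\Lambda\subset E$ stable under reversal, define
\[
P_S^v(A)=\sum_{w:\,s(w)=v}S(w)A_w,\qquad
U_\Lambda(A)=\sum_{w\subset\Lambda}\mu(s(w))\,W(w)\Tr A_w .
\]
With $N_e=(M_{s(e)}M_{t(e)})^{1/2}$, the Gibbs measure with cutoff $K$ on the operator norms is
\begin{equation}\label{gibbs}
d\mu^M_{t,\Lambda}(A)=\frac1Z\,e^{MU_\Lambda(A)}\prod_{e\in\Lambda,\ s(e)\in V_+}\mathbf 1_{\|A_e\|\le K}\,e^{-N_e\Tr A_eA_e^*}\,dA_e .
\end{equation}
The potentials $U_\Lambda$ are taken to be real, as they must be for \eqref{gibbs} to be a probability measure; this holds for instance if $W=W^*$. Finally, set
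\[
\kappa=\sup_{e\in E}\big(\sigma(e)^{1/2}+\sigma(e)^{-1/2}\big)\le\delta^{1/4}+\delta^{-1/4}.
\]

\begin{theorem}\label{main}
Fix $S_1,\dots,S_k\in\PP$ and $K>\kappa$. There is $t_0>0$ such that the following holds for real $t_i$ with $\max_i|t_i|\le t_0$, every $S\in\PP$, and every vertex $v$ of the parity of $S$. The series \eqref{obs} converges absolutely, and:
\begin{itemize}
\item[(a)] if $\Gamma$ is finite, then
$\displaystyle\ \TT_t(S)=\lim_{M\to\infty}\int\frac{\Tr P_S^v(A)}{M\mu(v)}\,d\mu^M_{t,E}(A)$;
\item[(b)] if $\Gamma$ is infinite, then
$\displaystyle\ \TT_t(S)=\lim_{\Lambda\uparrow E}\ \lim_{M\to\infty}\int\frac{\Tr P_S^v(A)}{M\mu(v)}\,d\mu^M_{t,\Lambda}(A)$.
Moreover, infinite-volume Gibbs measures exist, and the formula in (a) holds for any choice of them.
\end{itemize}
\end{theorem}

The measures \eqref{gibbs} and the double limit in (b) are those through which the theorem is formulated and proved in \cite[Section 2]{GJSZ}. There the infinite case is restricted to the Temperley--Lieb algebra and $\mathbb A_\infty$. We do not need this restriction.

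The cutoff in \cite{GJSZ} is required to lie beyond the edge of the Marchenko--Pastur law, a condition written there as $K>2$. That edge is $\kappa$, which equals $2$ when $\mu$ is constant, and it cannot be lowered in general. Indeed, let $t=0$, let $e$ be the edge leaving an end vertex $v$ of a path, and let $S$ consist of $p$ adjacent cups. Then $P_S^v=(\sqrt\delta A_eA_e^*)^p$ has norm at most $(\sqrt\delta K^2)^p$. But $\TT_0(S)$ is the $p$-th moment of the free Poisson law of parameter $\delta$, whose support ends at $(1+\sqrt\delta)^2=\sqrt\delta\kappa^2$. So the conclusion fails for $K<\kappa$ and large $p$.

\subsection{Earlier proofs and the present one}

The proof in \cite{GJSZ} builds on that of Guionnet and Maurel-Segala \cite{GM06} for Hermitian matrices. For small $t$ the density is strictly log-concave. Brascamp--Lieb inequalities and Gaussian norm estimates then keep the matrices away from the cutoff, and concentration of measure factorizes expectations of products of traces. Limit points therefore solve a nonlinear Schwinger--Dyson equation. Its solution is shown to be unique and is identified by a diagrammatic calculation. The graph $\mathbb A_\infty$ requires a further argument based on the growth of $\mu$.

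Here we integrate by parts directly on the ball $\|A_e\|\le K$ and keep the boundary term. This term is an integral against a positive measure. Testing the resulting equation on powers of $A_eA_e^*$ shows that the mass of that measure tends to zero (Lemma \ref{wall}). What remains is a linear system for expectations of products of traces. One inequality for Catalan numbers, \eqref{key}, shows both that this system has a unique solution and that the sum over planar maps converges. The constants are uniform in the edge, so infinite graphs need no further estimate.

Several ingredients are borrowed. Reading the Schwinger--Dyson equation as Tutte's recursion \cite{Tutte} is the method of \cite{GM06}, and the graph model comes from \cite{GJS,GJSZ}. The idea of keeping products of traces, so that the equations are linear and factorization is a conclusion, is taken from Chatterjee's work on lattice gauge theory \cite{Cha}, where the integrals are over compact groups and no boundary occurs. Catalan majorants appear in both \cite{GM06} and \cite{Cha}. Moment bounds obtained by testing against powers of the matrices appear in \cite{GM22} and \cite[Theorem 7.18]{JLS}. Parraud and Schnelli \cite[Lemma 3.1]{PS} bound the error due to a cutoff by a tail probability for the norms, and Diez and Jekel \cite{DJ} obtain tail bounds for Lipschitz interactions by stochastic control. Lemma \ref{wall}, which makes such bounds unnecessary, is the step we have not seen elsewhere.

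\subsection{List of notations}

\begin{description}\itemsep0pt
\item[$\Tr,\ \tr$] The trace, and the trace divided by the size of the matrix.
\item[$\Lambda$] A set of edges stable under reversal; $w\subset\Lambda$ means that $w$ uses only edges of $\Lambda$.
\item[$c,\ b_e$] Coefficients of the interaction, see \eqref{cb}.
\item[$\tau_\Lambda(w)$] The generating function of labelled planar maps with root word $w$ (\S\ref{sec:obs}).
\item[$\beta_e$] The boundary measure of Lemma \ref{ibp}.
\item[$o(1)$] A quantity tending to $0$ as $M\to\infty$, all loops and polynomials being fixed.
\end{description}

\section{From matrix models to planar algebras}

We first rewrite $\TT_t$ as a sum over labelled maps and record Tutte's recursion for it. We then show that the matrix integrals satisfy the same recursion in the limit.

\subsection{The planar algebra of a graph}

We recall how $\PP^\Gamma$ evaluates a configuration \cite{Jones}. Draw the configuration in the plane so that the face touching the marked interval of $S$ is unbounded. Draw each disk as a rectangle whose strings leave vertically from the top and whose marked interval runs around the other three sides.

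A \emph{labelling} assigns a vertex of $\Gamma$ to each face, and to each string an edge of $\Gamma$ joining the labels on its two sides. Reading the labels clockwise around a disk $D$ from its marked interval gives a loop $w_D$. Suppose that a string turns through a total angle $\theta$, counted counterclockwise, and has the label $v'$ on its left and $v''$ on its right. Its \emph{spin} is $(\mu(v')/\mu(v''))^{\theta/2\pi}$, which does not depend on the direction of travel. If $S_D$ is the element inserted in $D$ and $v$ has the parity of $S$, then
\begin{equation}\label{state}
\Val(P)=\sum_{\substack{\text{labellings giving}\\ \text{the outer face the label }v}}\ \prod_DS_D(w_D)\prod_{\text{strings}}\text{spin}.
\end{equation}
This formula expresses that $\PP$ is a subfactor planar subalgebra of $\PP^\Gamma$. It is the only property of $\PP$ that we use.

\begin{example}
For Temperley--Lieb diagrams, \eqref{state} can be checked directly. By \eqref{TL}, a labelling contributes only if the edge label is constant along each closed curve, and $B(w_D)$ is then the product of the spins of the strings inside $D$. A closed curve turns through $\pm2\pi$, so it contributes $\mu(\text{inside})/\mu(\text{outside})$. Summing over the label of an innermost curve gives $\delta$ by \eqref{PF}. Repeating this gives $\delta^{\#\text{closed curves}}$.
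\end{example}

\subsection{The observables as sums over maps}\label{sec:obs}

A \emph{map} is a connected graph embedded in the oriented sphere, with a distinguished corner, up to orientation-preserving homeomorphism. We call its vertices \emph{nodes} and its edges \emph{strings}. The node carrying the distinguished corner is the root. Maps are labelled as above. The \emph{root word} is the loop read clockwise around the root from the distinguished corner.

For a loop $e_1\cdots e_{2n}$, and for a path $q$ from $s(e)$ to $t(e)$, put
\begin{equation}\label{cb}
c(e_1\cdots e_{2n})=\sum_{j=1}^{2n}\mu(s(e_j))\,W(e_j\cdots e_{2n}e_1\cdots e_{j-1}),\qquad
b_e(q)=\frac{c(e^oq)}{\sqrt{\mu(s(e))\mu(t(e))}}.
\end{equation}
The function $c$ is invariant under rotation of the loop. A labelled map $\m$ whose root word starts at $v$ gets the weight
\[
\wt(\m)=\frac1{\mu(v)}\prod_{\text{faces }f}\mu(f)\prod_{\text{strings }e}\frac1{\sqrt{\mu(s(e))\mu(t(e))}}\prod_{\text{nodes }D\neq\text{root}}c(w_D),
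\]
where faces and strings stand for their labels. For $\Lambda$ finite or infinite, let $\tau_\Lambda(w)$ be the sum of the weights of the labelled maps with root word $w$ and all string labels in $\Lambda$. For a trivial loop the only such map is a single node, so $\tau_\Lambda(w)=1$.

\begin{lemma}\label{ident}
As formal power series in $t$, $\ \TT_t(S)=\sum_{w:\,s(w)=v}S(w)\,\tau_E(w)$.
\end{lemma}

\begin{proof}
We may assume that $S$ has boundary points. Shrinking the disks turns a configuration into a map, rooted at the marked interval of $S$, in which every other node has a type $i$ and a marked corner. A map has no nontrivial automorphism fixing its distinguished corner. Hence forgetting the numbering of the disks exactly cancels the factor $1/\prod r_i!$ in \eqref{obs}. We may sum over all choices of types and marked corners, since those of the wrong valence or shading contribute zero to \eqref{state}.

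The product of the spins is $\prod_f\mu(f)^{\Theta(f)/2\pi}$, where $\Theta(f)$ is the total turning of the strings that bound $f$, travelled with $f$ on the left. The two sides of a string have labels of opposite parity, so they lie in different faces, and the boundary of $f$ is a simple closed curve. It turns through $2\pi$ if $f$ is bounded and through $-2\pi$ otherwise. Along a rectangle it turns through $\pi$ at an unmarked corner and through $-\pi$ at a marked one. So if $f$ has $n(f)$ corners, of which $m(f)$ are marked,
\[
\frac{\Theta(f)}{2\pi}=1-\frac{n(f)}2+m(f)-2\cdot\mathbf 1_{f\text{ unbounded}}.
\]
Since $n(f)$ is also the number of strings bounding $f$, the product of the spins equals
\[
\frac1{\mu(v)}\prod_f\mu(f)\prod_{\text{strings }e}\frac1{\sqrt{\mu(s(e))\mu(t(e))}}\prod_{D\ne\text{root}}\mu(s(w_D)).
\]
Finally, the sum of $t_i\,\mu(s(w_D))S_i(w_D)$ over the type and the marked corner of $D$ is $c(w_D)$.
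\end{proof}

We now choose $t_0$. A superscript $+$ will indicate that $W(w)$ has been replaced by $\sum_i|t_i||S_i(w)|$. Let
\[
\varepsilon=\sup_{e\in E}\sum_qb_e^+(q),\qquad \lambda=1+\varepsilon K^{2d+2}.
\]
By \eqref{PF}, $\delta^{-1}\le\sigma(e)^2\le\delta$, and so at most $\delta^2$ edges leave any vertex. The $S_i$ are bounded, and only paths with $|q|\le2d-1$ contribute. Thus $\varepsilon\le C\max_i|t_i|$ for a finite constant $C$, and we can take $t_0$ so small that
\begin{equation}\label{small}
\varepsilon\,(8K^2)^{d-1}\le\tfrac14\qquad\text{and}\qquad\lambda\kappa^2<K^2 .
\end{equation}

Let $\rho_n=(2K^2)^nC_n$, where $C_n$ is the $n$-th Catalan number. We have $\sum_{i+j=n-1}C_iC_j=C_n$ and $C_{n+1}\le4C_n$, and also $\sigma(e)^{\pm1}\le\kappa^2<K^2$. Hence, for $n\ge1$,
\begin{equation}\label{key}
\sigma(e)\sum_{i+j=n-1}\rho_i\rho_j+\varepsilon\max_{0\le j<d}\rho_{n+j}\ \le\ \tfrac12\rho_n+\tfrac14\rho_n=\tfrac34\rho_n .
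\end{equation}
The two terms correspond to the two sums in \eqref{tutte} below. Indeed, let $eu$ be a loop of length $2n$. For each $i$ there is at most one splitting $u=u_1e^ou_2$ with $|u_1|=2i$, and odd lengths do not occur. If $b_e^+(q)\ne0$, then $|qu|=2(n+j)$ with $0\le j<d$.

\begin{lemma}\label{maps}
For every loop $w\subset\Lambda$ we have $\tau_\Lambda^+(w)\le\rho_{|w|/2}$. In particular, the series $\tau_\Lambda(w)$ converges absolutely. For every loop $eu\subset\Lambda$,
\begin{equation}\label{tutte}
\tau_\Lambda(eu)=\sigma(e)\sum_{u=u_1e^ou_2}\tau_\Lambda(u_1)\tau_\Lambda(u_2)+\sum_{q\subset\Lambda}b_e(q)\,\tau_\Lambda(qu).
\end{equation}
\end{lemma}

\begin{proof}
Let $\m$ have root word $eu$, and follow the first string out of the root.

If it returns to the root, it determines a splitting $u=u_1e^ou_2$ and cuts $\m$ into two maps $\m_1,\m_2$ with root words $u_1,u_2$. These words start at $t(e)$ and $s(e)$ respectively. Each face of $\m$ is a face of exactly one of the two maps, so $\wt(\m)=\sigma(e)\wt(\m_1)\wt(\m_2)$.

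Otherwise the string ends at another node, which reads $e^oq$ for some $q$. Contracting the string gives a map $\m'$ with root word $qu$ and the same faces, so $\wt(\m)=b_e(q)\wt(\m')$.

Given the splitting or the path $q$, each operation is a bijection, and it produces maps with fewer strings. By induction on $\ell$ and \eqref{key}, the maps with at most $\ell$ strings therefore contribute at most $\rho_{|w|/2}$ to $\tau^+_\Lambda(w)$. Letting $\ell\to\infty$ proves the bound. Summing the two weight identities over all maps then gives \eqref{tutte}.
\end{proof}

\subsection{Gibbs measures and the main proposition}

Under \eqref{gibbs}, the conditional law of $A_e$ given the matrices $A_{e'}$, $e'\ne e,e^o$, is supported on the ball $\Omega_e=\{\|A_e\|\le K\}$. Its density $\varphi$ there satisfies
\begin{equation}\label{cond}
\log\varphi=-N_e\Tr A_eA_e^*+M\sum_{\substack{w\subset\Lambda\\ w\text{ uses }e\text{ or }e^o}}\mu(s(w))W(w)\Tr A_w+\text{const}.
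\end{equation}
This sum is finite even when $\Lambda$ is infinite. For any $\Lambda$, we call \emph{Gibbs measure on $\Lambda$} a probability measure on the product of the balls which has these conditional laws. We write $\E$ for its expectation.

\begin{proposition}\label{prop}
Assume \eqref{small}. For any $\Lambda$, any sequence of Gibbs measures on $\Lambda$, and any loops $w_1,\dots,w_r\subset\Lambda$,
\[
\lim_{M\to\infty}\E\prod_{i=1}^r\tr A_{w_i}=\prod_{i=1}^r\tau_\Lambda(w_i).
\]
\end{proposition}

\subsection{Schwinger--Dyson equations with a boundary term}

Fix $\Lambda$; all paths are now in $\Lambda$. A \emph{trace polynomial} is a polynomial in the variables $\tr A_w$ with coefficients independent of $M$. Since $|\tr A_w|\le K^{|w|}$, each trace polynomial is bounded uniformly in $M$.

\begin{lemma}\label{ibp}
For each $e\in\Lambda$ and each $M$ there is a finite positive measure $\beta_e$ on the part of the product of balls where $\|A_e\|=K$, such that for every loop $eu$ and every trace polynomial $G$,
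\begin{multline}\label{SD}
\E[G\tr A_{eu}]+\int G\;\eta^*A_u\xi\;d\beta_e\\
=\sigma(e)\sum_{u=u_1e^ou_2}\E[G\tr A_{u_1}\tr A_{u_2}]+\sum_qb_e(q)\,\E[G\tr A_{qu}]+o(1).
\end{multline}
Here $\xi,\eta$ are unit vectors with $A_e\eta=K\xi$ and $A_e^*\xi=K\eta$.
\end{lemma}

\begin{proof}
Condition on the other matrices. The ball $\Omega_e$ is a convex body, hence a Lipschitz domain, and the divergence theorem applies to it \cite[\S4.3]{EG}. At almost every boundary point $A_e$ the supporting hyperplane is unique. The linear form $X\mapsto\operatorname{Re}\xi^*X\eta$ attains its maximum over $\Omega_e$ at that point, so the outer unit normal is the matrix $\xi\eta^*$. With $\partial_{ij}=\partial/\partial\overline{(A_e)_{ij}}$ and $d\mathcal H$ the surface measure, we obtain
\begin{equation}\label{div}
\sum_{i,j}\int_{\Omega_e}\partial_{ij}\big((A_u)_{ji}\,G\,\varphi\big)\,dA_e=\frac12\int_{\partial\Omega_e}G\;\eta^*A_u\xi\;\varphi\,d\mathcal H .
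\end{equation}
The operator $\partial_{ij}$ sends $(A_{e^o})_{ji}$ to $1$ and annihilates all other matrix entries. Therefore, using \eqref{cond} for the second line,
\begin{align*}
\sum_{i,j}\partial_{ij}(A_u)_{ji}&=\sum_{u=u_1e^ou_2}\Tr A_{u_1}\Tr A_{u_2},\\
\sum_{i,j}(A_u)_{ji}\,\partial_{ij}\log\varphi&=-N_e\Tr A_{eu}+M\sum_qc(e^oq)\Tr A_{qu},\\
\sum_{i,j}(A_u)_{ji}\,\partial_{ij}\tr A_w&=\frac1{M_{s(w)}}\sum_{w=w_1e^ow_2}\Tr A_{w_2w_1u}.
\end{align*}
The last expression is bounded uniformly in $M$. By the Leibniz rule, so is $\sum_{i,j}(A_u)_{ji}\partial_{ij}G$.

Divide \eqref{div} by $N_eM_{s(e)}$ and average over the other matrices. Define $\beta_e$ as the measure $(2N_eM_{s(e)})^{-1}\varphi\,d\mathcal H$, integrated against the law of those matrices. The derivative of $G$ contributes $O(M^{-2})$. Since $M_{t(e)}/N_e\to\sigma(e)$ and $M/N_e\to(\mu(s(e))\mu(t(e)))^{-1/2}$, the remaining terms give \eqref{SD}.
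\end{proof}

\begin{lemma}\label{wall}
For each $e\in\Lambda$, the total mass $|\beta_e|$ tends to $0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(e)$, $x_p=\tr(A_eA_e^*)^p$ and $y_p=\tr(A_e^*A_e)^p$. Then $x_0=y_0=1$, and $y_p=\sigma^{-2}x_p+o(1)$ uniformly for each $p\ge1$. Let $\mathcal C$ be the set of polynomials in the $x_p$ with nonnegative coefficients. It is closed under products, and its elements are nonnegative functions.

Apply \eqref{SD} to $eu=(ee^o)^p$ and $G\in\mathcal C$. Here $A_u=A_e^*(A_eA_e^*)^{p-1}$, so $\eta^*A_u\xi=K^{2p-1}$. Since $(A_eA_e^*)^{p-1}$ is a positive matrix,
\[
\Big|\sum_qb_e(q)\tr A_{qu}\Big|\le\sum_q|b_e(q)|\,\|A_qA_e^*\|\,x_{p-1}\le\varepsilon K^{2d}x_{p-1}\le(\lambda-1)\,\sigma\,y_0x_{p-1}.
\]
Taking real parts in \eqref{SD} thus gives
\begin{equation}\label{ineq}
\E[x_pG]+K^{2p-1}\int G\,d\beta_e\le\lambda\sigma\sum_{i+j=p-1}\E[y_ix_jG]+o(1).
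\end{equation}
Put
\[
z=\frac1{\lambda(1+\sigma)(1+\sigma^{-1})},\qquad
h_n=\frac1\sigma\sum_{p=1}^nz^px_p\in\mathcal C,\qquad
Q(h)=\lambda z\,(1+\sigma h)(1+\sigma^{-1}h).
\]
The quadratic polynomial $Q$ has nonnegative coefficients and $Q(1)=1$. Also,
\[
\sum_{j\le n}z^jx_j=1+\sigma h_n,\qquad\sum_{i\le n}z^iy_i=1+\sigma^{-1}h_n+o(1).
\]
Multiply \eqref{ineq} by $z^p/\sigma$ and sum over $1\le p\le n+1$. The boundary terms are nonnegative, so we may discard all but the last, and we find
\begin{equation}\label{step}
\E[h_{n+1}G]+\frac{(zK^2)^{n+1}}{\sigma K}\int G\,d\beta_e\le\E[Q(h_n)G]+o(1).
\end{equation}

We claim that $\E[h_nG]\le\E[G]+o(1)$ for every $n$ and every $G\in\mathcal C$. This is clear for $h_0=0$. If it holds for $n$, apply it to $G$ and to $h_nG$ to get $\E[Q(h_n)G]\le\E[G]+o(1)$. Then \eqref{step} gives the claim for $n+1$.

In particular $\E[Q(h_n)]\le1+o(1)$, and \eqref{step} with $G=1$ yields
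\[
\limsup_{M\to\infty}|\beta_e|\le\sigma K\,(zK^2)^{-n-1}\qquad\text{for every }n.
\]
By \eqref{small}, $zK^2\ge K^2/(\lambda\kappa^2)>1$. Letting $n\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

For a finite list of loops $\omega=(w_1,\dots,w_r)$, put
\[
\Phi_M(\omega)=\E\prod_i\tr A_{w_i},\qquad\tau(\omega)=\prod_i\tau_\Lambda(w_i),\qquad\rho(\omega)=\prod_i\rho_{|w_i|/2}.
\]
Both $|\Phi_M(\omega)|$ and $|\tau(\omega)|$ are at most $\rho(\omega)$, by the cutoff and by Lemma \ref{maps} respectively. Hence
\[
\Delta=\sup_\omega\ \limsup_{M\to\infty}\frac{|\Phi_M(\omega)-\tau(\omega)|}{\rho(\omega)}\le2 .
\]
If all loops in $\omega$ are trivial, then $\Phi_M(\omega)=\tau(\omega)=1$. Otherwise reorder the list as $\omega=(eu,\omega')$, and apply \eqref{SD} with $G=\prod_{w\in\omega'}\tr A_w$. The boundary integrand is bounded uniformly in $M$, so the boundary term tends to zero by Lemma \ref{wall}. Thus
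\[
\Phi_M(eu,\omega')=\sigma(e)\sum_{u=u_1e^ou_2}\Phi_M(u_1,u_2,\omega')+\sum_qb_e(q)\,\Phi_M(qu,\omega')+o(1).
\]
By \eqref{tutte}, $\tau$ satisfies the same linear equation without the error term. The sums are finite. Subtracting the two equations and using \eqref{key} gives
\[
\limsup_{M\to\infty}|\Phi_M(\omega)-\tau(\omega)|\le\tfrac34\,\Delta\,\rho(\omega).
\]
So $\Delta\le\frac34\Delta$, and $\Delta=0$.\qed

\subsection{Proof of Theorem \ref{main}}

There are finitely many loops at $v$ of the length of $S$. Hence Lemmas \ref{ident} and \ref{maps} show that \eqref{obs} converges absolutely. If $\Lambda$ contains all these loops, then Proposition \ref{prop} and $M_v/M\to\mu(v)$ give
\begin{equation}\label{last}
\lim_{M\to\infty}\E\,\frac{\Tr P_S^v(A)}{M\mu(v)}=\sum_{w:\,s(w)=v}S(w)\,\tau_\Lambda(w).
\end{equation}
For $\Lambda=E$ the right side is $\TT_t(S)$, by Lemma \ref{ident}. This proves (a), and also the same formula for any Gibbs measures on an infinite $E$.

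As $\Lambda\uparrow E$, the sums $\tau_\Lambda(w)$ are partial sums exhausting the absolutely convergent series $\tau_E(w)$. So the right side of \eqref{last} tends to $\TT_t(S)$, which proves the double limit in (b).

It remains to see that Gibbs measures on an infinite $E$ exist. Fix $M$ and extend each $\mu^M_{t,\Lambda}$ by zero matrices outside $\Lambda$. The product of the balls is compact and metrizable, so these measures have a weak limit point as $\Lambda\uparrow E$. For each $e$, the conditional density \eqref{cond} is the same for all large $\Lambda$ and depends continuously on finitely many matrices. The limit point therefore has the same conditional laws.\qed

\end{document}
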